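\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\phi}{\varphi}
\newcommand{\WMSO}{\ensuremath{\mathrm{WMSO}}}
\newcommand{\mucML}{\ensuremath{\mu_{c}\mathrm{ML}}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbU}{\mathbb{U}}
\newcommand{\prop}{\mathsf{P}}
\newcommand{\qprop}{\mathsf{Q}}
\newcommand{\unr}[1]{\bbS^{\omega}_{#1}}
\newcommand{\ext}[1]{\llbracket #1\rrbracket}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\ST}{\mathit{ST}}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\emp}{\mathrm{empty}}
\newcommand{\inc}{\sqsubseteq}
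\newcommand{\here}[1]{{\Downarrow}#1}
\newcommand{\fin}{\subseteq_{\omega}}

\title{Weak MSO Modulo Bisimilarity: A Proof by Grafting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Carreiro, Facchini, Venema and Zanasi
that weak monadic second-order logic (WMSO) and the continuous modal
$\mu$-calculus define the same bisimulation-invariant properties, with
effective translations in both directions. The proof is self-contained and
uses neither automata nor games. It rests on the fact that an
$\omega$-unravelling does not change when one more copy of an immediate subtree
is grafted onto its root. This turns each quantifier over finite sets into one
explicit system of continuous fixpoint equations.
\end{abstract}

\section{Introduction}

\paragraph{Expressiveness modulo bisimilarity.}
Several modal languages can be described as the part of a classical logic that
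does not distinguish bisimilar transition systems. Van Benthem~\cite{vB}
obtained basic modal logic in this way from first-order logic, and Janin and
Walukiewicz~\cite{JW} obtained the modal $\mu$-calculus from monadic
second-order logic.

\paragraph{Bisimulation invariance for WMSO.}
In \emph{weak} monadic second-order logic (\WMSO) only finite sets may be
quantified. Carreiro, Facchini, Venema and Zanasi~\cite{CFVZ14} showed that,
over transition systems of arbitrary branching degree, the modal counterpart of
\WMSO{} is the \emph{continuous} $\mu$-calculus \mucML. This is the fragment in
which no negation separates a fixpoint variable from its binder.

\begin{definition}\label{d:muc}
Consider the formulas built from proposition letters with $\neg$, $\vee$,
$\wedge$, $\Diamond$ and the binders $\mu p$. A letter $p$ is \emph{unnegated}
in $\alpha$ if no free occurrence of $p$ in $\alpha$ lies in the scope of a
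negation. A formula belongs to \mucML{} if, for each of its subformulas
$\mu p.\alpha$, the letter $p$ is unnegated in $\alpha$.
\end{definition}

Since $\Box$ abbreviates $\neg\Diamond\neg$, the formula $\mu p.\Box p$ is
excluded. Remark~\ref{r:grammar} compares this definition with the grammar
of~\cite{CFVZ14}. Our aim is a simpler proof of the main result of that paper.

\begin{theorem}[\cite{CFVZ14}]\label{t:main}
One can compute, from each $\phi\in\WMSO$, a formula $\phi^{\bullet}\in\mucML$,
and from each $\psi\in\mucML$, a formula $\psi_{\bullet}\in\WMSO$, so that over
the class of all transition systems:
\begin{enumerate}
\item $\phi\equiv\phi^{\bullet}$ if and only if $\phi$ is bisimulation
invariant;
\item $\psi\equiv\psi_{\bullet}$.
\end{enumerate}
\end{theorem}

\paragraph{Automata and types for WMSO.}
The difficulty lies in the first item. The proof in~\cite{CFVZ14} passes
through parity automata whose transitions are sentences of first-order logic
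with an infinity quantifier. It needs normal forms for that logic and for its
monotone and continuous fragments, a simulation theorem, closure of the
automata under complement and finite projection, and two further translations
to arrive at \mucML. The journal version~\cite{CFVZ20} simplifies the
simulation theorem but keeps this architecture. Blumensath~\cite{Blu} has since
related variants of monadic second-order logic, including \WMSO, to fixpoint
logics over more general trees, again by way of automata.

We work instead with logical types, as in the composition method of Feferman
and Vaught~\cite{FeVa} and Shelah~\cite{She}. Moller and Rabinovich~\cite{MR}
used that method to prove a bisimulation-invariance theorem for monadic path
logic, and Ganzow and Kaiser~\cite{GK} applied it to \WMSO. The argument
closest to ours is that of Parys~\cite[Section~3]{Par}, for trees of bounded
degree. He treats quantifiers over finite sets by nesting automata that compute
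types on a finite prefix of the tree; see also Boja\'nczyk and
Toru\'nczyk~\cite{BT}. Our types are of the same kind as his, and our induction
likewise adds one layer for each quantifier. The idea of building an unranked
tree one child at a time is familiar from stepwise tree automata~\cite{CNT},
and $\omega$-unravellings are used in~\cite{JW,CFVZ14}. What we add is the
following way of combining these tools.

\paragraph{Proof of main result.}
Write $\bbT\oplus\bbU$ for the tree obtained by \emph{grafting} $\bbU$ onto the
root of $\bbT$ as a new immediate subtree. The $\omega$-unravelling $\unr{s}$
of a system $\bbS$ from a state $s$ has infinitely many copies of each
immediate subtree, and so
\begin{equation}\label{eq:absorb}
\unr{s}\;\cong\;\unr{s}\oplus\unr{t}
\qquad\text{whenever $t$ is a successor of $s$.}
\end{equation}
Now mark finitely many nodes of $\unr{s}$. If some node other than the root is
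marked, then \eqref{eq:absorb} splits the marking into two simpler ones, on
$\unr{s}$ and on some $\unr{t}$. Conversely, any two such markings combine into
a marking of $\unr{s}$. Let $z_{\theta}$ stand for the set of states $s$ such
that some finite marking of $\unr{s}$ has type $\theta$. These sets then form
the least solution of the equations
\[
z_{\theta}\;=\;\beta_{\theta}\vee
\bigvee_{\eta\oplus\zeta=\theta}(z_{\eta}\wedge\Diamond z_{\zeta}).
\]
Here $\beta_{\theta}$ accounts for the markings that contain at most the root,
and is available by induction on the number of quantifiers. The unknowns are
unnegated, so the solution is definable in \mucML.

The saving comes from analysing a formula only on finitely marked
$\omega$-unravellings. On these trees we never have to count successors, which
is the task of the one-step logics in~\cite{CFVZ14,CFVZ20}. For the second item
of the theorem we claim no novelty: we give a compact version of the argument
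in~\cite{CFVZ20}.

\paragraph{Overview of paper.}
Section~\ref{s:prel} fixes notation and recalls how to solve systems of
equations. Section~\ref{s:types} introduces types. Section~\ref{s:towmso}
translates \mucML{} into \WMSO. Section~\ref{s:char} contains the converse
translation and the proof of Theorem~\ref{t:main}.

\section{Preliminaries}\label{s:prel}

\subsection{Transition systems and trees}

A \emph{labelled transition system} (LTS) $\bbS=\langle S,R,\sigma,s_I\rangle$
consists of a set $S$ of states, a successor relation $R\subseteq S\times S$, a
map $\sigma$ giving the set of proposition letters true at each state, and an
initial state $s_I$. We write $\bbS[p\mapsto X]$ for the result of making $p$
true exactly on $X$, and $X\fin S$ if $X$ is a finite subset of $S$. A
\emph{tree} is an LTS in which each node is reached by exactly one path from
the initial state, called the \emph{root}. The length of this path is the
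\emph{depth} of the node.

The \emph{$\omega$-unravelling} of $\bbS$ from $s$ is the tree $\unr{s}$ whose
nodes are the sequences
\[
s_0(i_1,s_1)\cdots(i_m,s_m)\qquad\text{with } m\geq 0,\quad
s=s_0\,R\,s_1\,R\cdots R\,s_m,\quad i_1,\dots,i_m\in\omega .
\]
The successors of a node are its extensions by one pair, and a node carries the
same letters as its \emph{last state} $s_m$. We put
$\bbS^{\omega}:=\unr{s_I}$.

\subsection{Weak monadic second-order logic}

As in~\cite{CFVZ14}, we use the one-sorted syntax
\[
\phi ::= \here{p}\mid p\inc q\mid R(p,q)\mid\neg\phi\mid\phi\vee\phi\mid
\exists p.\phi .
\]
The atom $\here{p}$ says that $p$ holds at the initial state and nowhere else.
The atom $p\inc q$ says that every $p$-state is a $q$-state, and $R(p,q)$ says
that every $p$-state has a successor satisfying $q$. We have
$\bbS\models\exists p.\phi$ iff $\bbS[p\mapsto X]\models\phi$ for some
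$X\fin S$. Free letters may denote infinite sets. The symbols $\wedge$, $\to$
and $\forall$ are the usual abbreviations. Two formulas are \emph{equivalent}
($\equiv$) if they hold in the same LTSs.

\subsection{The modal $\mu$-calculus}

The meaning $\ext{\psi}^{\bbS}\subseteq S$ of $\psi\in\mucML$ is defined as
usual. In particular, $\Diamond\psi$ holds at the states with a successor in
$\ext{\psi}^{\bbS}$, and $\ext{\mu p.\alpha}^{\bbS}$ is the least fixpoint of
the monotone map $F(Y):=\ext{\alpha}^{\bbS[p\mapsto Y]}$. Equivalently, it is
the least $Y$ with $F(Y)\subseteq Y$. We write $\bbS\Vdash\psi$ if
$s_I\in\ext{\psi}^{\bbS}$. The empty disjunction is $\bot:=\mu z.z$, and the
empty conjunction is $\neg\bot$.

In a substitution $\alpha[\beta/p]$ we rename bound letters to avoid capture.
Then no negation is inserted between a binder and its variable, so \mucML{} is
closed under substitution.

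\begin{remark}\label{r:grammar}
In~\cite{CFVZ14} the formula $\mu p.\alpha$ is admitted when
$\alpha\in\mathrm{C}_{\{p\}}$. For a set $\qprop$ of letters,
$\mathrm{C}_{\qprop}$ is generated from the letters in $\qprop$ and the
$\qprop$-free formulas by $\vee$, $\wedge$, $\Diamond$, and the formation of
$\mu r.\beta$ from $\beta\in\mathrm{C}_{\qprop\cup\{r\}}$.\footnote{The
$\qprop$-free formulas must themselves be taken from \mucML. Read literally,
the grammar in the preprint of~\cite{CFVZ14} allows arbitrary $\mu$-calculus
formulas here. A vacuous binder would then yield the whole $\mu$-calculus,
whereas the fragment is stated there to be alternation-free.}
Thus a formula beginning with $\neg$ is in $\mathrm{C}_{\qprop}$ only if it is
$\qprop$-free, and an induction on formulas shows that $\mathrm{C}_{\qprop}$
consists of the \mucML-formulas in which all letters of $\qprop$ are unnegated.
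So the two definitions agree, up to writing $\wedge$ in terms of $\neg$ and
$\vee$.
\end{remark}

Let $z_1,\dots,z_m$ be distinct letters, each unnegated in all of
$\alpha_1,\dots,\alpha_m\in\mucML$. We call $(z_i=\alpha_i)_{i\leq m}$ a
\emph{continuous system}. A tuple $\bar W$ of subsets of an LTS $\bbS$ is
\emph{closed} for the system if
$\ext{\alpha_i}^{\bbS[\bar z\mapsto\bar W]}\subseteq W_i$ for all $i$. The
standard elimination of variables, due to Beki\'c~\cite{Bek}, solves such
systems within \mucML.

\begin{proposition}\label{p:bekic}
From a continuous system $(z_i=\alpha_i)_{i\leq m}$ one can compute formulas
$\xi_1,\dots,\xi_m\in\mucML$, in which no $z_i$ is free, whose meanings form
the least closed tuple in every LTS.
\end{proposition}

\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. Put
$\gamma:=\mu z_m.\alpha_m$. The system $(z_i=\alpha_i[\gamma/z_m])_{i<m}$ is
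continuous, because $z_m$ is unnegated in each $\alpha_i$. Let
$\xi_1,\dots,\xi_{m-1}$ solve it, and put
$\xi_m:=\gamma[\xi_1/z_1,\dots,\xi_{m-1}/z_{m-1}]$. By construction the tuple
$(\ext{\xi_i}^{\bbS})_{i\leq m}$ is closed.

If $\bar W$ is any closed tuple, then
$\ext{\gamma}^{\bbS[\bar z\mapsto\bar W]}\subseteq W_m$. By monotonicity
$(W_i)_{i<m}$ is closed for the smaller system. Hence
$\ext{\xi_i}^{\bbS}\subseteq W_i$ for $i<m$, and therefore also
$\ext{\xi_m}^{\bbS}\subseteq\ext{\gamma}^{\bbS[\bar z\mapsto\bar W]}
\subseteq W_m$.
\end{proof}

\subsection{Bisimulation}

A \emph{bisimulation} between two LTSs is a relation under which related states
carry the same letters, and every successor of either state is related to some
successor of the other. Two LTSs are \emph{bisimilar} if a bisimulation relates
their initial states. A formula is \emph{bisimulation invariant} if it has the
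same truth value in any two bisimilar LTSs. We use two standard facts, for
which see e.g.~\cite{JW}. The first is witnessed by the map sending each node
to its last state.

\begin{fact}\label{f:bis}
Every LTS $\bbS$ is bisimilar to $\bbS^{\omega}$. Every formula of the modal
$\mu$-calculus is bisimulation invariant.
\end{fact}

\section{Types for WMSO}\label{s:types}

Fix a \WMSO-formula $\phi$. By the usual prenex rules we may assume that
$\phi=\phi_n$, where $\phi_0$ is quantifier-free,
\[
\phi_{k+1}=Q_{k+1}\,p_{k+1}.\phi_k\qquad
(k<n,\ Q_{k+1}\in\{\exists,\forall\}),
\]
and $p_1,\dots,p_n$ are distinct. Let $\prop$ be the finite set of letters
occurring in $\phi$, free or bound, and let $C:=\wp(\prop)$.

\begin{definition}
The \emph{view} of a state is the pair $(c,d)\in C\times C$, where $c$ is the
set of letters of $\prop$ true at the state, and $d$ is the set of those true
at some successor. For $k\leq n$, the \emph{$k$-type} of a tree $\bbT$ with
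node set $T$ is defined by
\begin{align*}
\tp_0(\bbT)&:=(c,d,N),\\
\tp_{k+1}(\bbT)&:=\{\tp_k(\bbT[p_{k+1}\mapsto X])\mid X\fin T\},
\end{align*}
where $(c,d)$ is the view of the root and $N$ is the set of views of the other
nodes.
\end{definition}

Isomorphic trees have the same types. The type $\tp_k(\bbT)$ belongs to the
finite set $\Theta_k$ given by $\Theta_0:=C\times C\times\wp(C\times C)$ and
$\Theta_{k+1}:=\wp(\Theta_k)$. We shall never need to know which elements of
$\Theta_k$ are types of actual trees.

\begin{lemma}\label{l:truth}
For each $k\leq n$ one can compute a set $G_k\subseteq\Theta_k$ such that, for
every tree $\bbT$, we have $\bbT\models\phi_k$ iff $\tp_k(\bbT)\in G_k$.
\end{lemma}

\begin{proof}
Let $\tp_0(\bbT)=(c,d,N)$. Then
\begin{itemize}
\item $\here{p}$ holds iff $p\in c$, and $p\notin c'$ for all $(c',d')\in N$;
\item $p\inc q$ holds iff $p\in c'$ implies $q\in c'$, for all
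$(c',d')\in N\cup\{(c,d)\}$;
\item $R(p,q)$ holds iff $p\in c'$ implies $q\in d'$, for all
$(c',d')\in N\cup\{(c,d)\}$.
\end{itemize}
Let $G_0$ consist of the triples that make $\phi_0$ true under these rules. Put
$G_{k+1}:=\{\tau\mid\tau\cap G_k\neq\emptyset\}$ if $Q_{k+1}$ is $\exists$, and
$G_{k+1}:=\{\tau\mid\tau\subseteq G_k\}$ if it is $\forall$.
\end{proof}

We need two operations on trees, and their counterparts on types.

\begin{definition}
The \emph{graft} $\bbT\oplus\bbU$ is the disjoint union of the trees $\bbT$ and
$\bbU$, with a new edge from the root of $\bbT$ to the root of $\bbU$. Its root
is that of $\bbT$. For $p\in\prop$, the tree $\bbT^{+p}$ is obtained from
$\bbT$ by making $p$ true at the root. On $\Theta_0$ we put
\begin{align*}
(c,d,N)\oplus(c',d',N')&:=\big(c,\ d\cup c',\ N\cup N'\cup\{(c',d')\}\big),\\
(c,d,N)^{+p}&:=\big(c\cup\{p\},\ d,\ N\big),
\end{align*}
and on $\Theta_{k+1}$ we let the operations act elementwise:
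\[
\tau\oplus\tau':=\{\theta\oplus\theta'\mid\theta\in\tau,\ \theta'\in\tau'\},
\qquad
\tau^{+p}:=\{\theta^{+p}\mid\theta\in\tau\}.
\]
\end{definition}

\begin{lemma}\label{l:comp}
For all $k\leq n$, all trees $\bbT,\bbU$ and all
$p\in\prop\setminus\{p_1,\dots,p_k\}$,
\[
\tp_k(\bbT\oplus\bbU)=\tp_k(\bbT)\oplus\tp_k(\bbU)
\qquad\text{and}\qquad
\tp_k(\bbT^{+p})=\tp_k(\bbT)^{+p}.
\]
\end{lemma}

\begin{proof}
We use induction on $k$. The only view that either operation can change is that
of the root of $\bbT$, and the case $k=0$ follows by inspection.

For the step from $k$ to $k+1$, write $q:=p_{k+1}$. The finite sets of nodes of
$\bbT\oplus\bbU$ are the sets $X\cup Y$ with $X\fin T$ and $Y\fin U$. Moreover,
\[
(\bbT\oplus\bbU)[q\mapsto X\cup Y]=\bbT[q\mapsto X]\oplus\bbU[q\mapsto Y]
\qquad\text{and}\qquad
\bbT^{+p}[q\mapsto X]=\bbT[q\mapsto X]^{+p},
\]
the latter because $p\neq q$. Apply the induction hypothesis to the right-hand
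sides, and let $X$ and $Y$ vary.
\end{proof}

\section{From \mucML{} to WMSO}\label{s:towmso}

Call a map $F\colon\wp(S)^m\to\wp(S)$ \emph{continuous} if, for all $\bar X$,
\[
F(\bar X)=\bigcup\{F(\bar Y)\mid Y_1\fin X_1,\dots,Y_m\fin X_m\}.
\]
Continuous maps are monotone, and they are closed under composition and
arbitrary pointwise unions. The least fixpoint of a continuous unary map $F$ is
$\bigcup_{j<\omega}F^j(\emptyset)$. The next lemma is the easy half of
Fontaine's characterization of continuity~\cite{Fon}.

\begin{lemma}\label{l:cont}
If the letters $\bar q$ are unnegated in $\alpha\in\mucML$, then the map
$\bar X\mapsto\ext{\alpha}^{\bbS[\bar q\mapsto\bar X]}$ is continuous, for every
LTS $\bbS$.
\end{lemma}

\begin{proof}
We use induction on $\alpha$. A letter gives a projection or a constant map. A
formula $\neg\beta$ gives a constant map, since no letter of $\bar q$ is free
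in it. The operations interpreting $\vee$, $\wedge$ and $\Diamond$ are
continuous, so these cases follow by composition.

Let $\alpha=\mu p.\beta$, where we may assume that $p$ is not among $\bar q$.
The letters $\bar q,p$ are unnegated in $\beta$, so $\beta$ defines a
continuous map $F(\bar X,Y)$. The map defined by $\alpha$ is then the union of
the continuous maps $H_j$ given by $H_0(\bar X):=\emptyset$ and
$H_{j+1}(\bar X):=F(\bar X,H_j(\bar X))$.
\end{proof}

It follows that membership in a least fixpoint can be verified inside a finite
set. This is the idea behind the translations in~\cite{CFVZ20,Blu}, which we
follow.

\begin{theorem}\label{t:towmso}
From each $\psi\in\mucML$ one can compute an equivalent formula
$\psi_{\bullet}\in\WMSO$.
\end{theorem}

\begin{proof}
The empty set and the singletons are defined in \WMSO{} by
\[
\emp(x):=\forall u.\,x\inc u,\qquad
\sing(x):=\neg\emp(x)\wedge
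\forall v.\big(v\inc x\to(\emp(v)\vee x\inc v)\big).
\]
For a letter $x$ not occurring in $\psi$ we define $\ST_x(\psi)$ by recursion.
The translation commutes with the Boolean connectives, and, with $y$ and $q$
fresh,
\begin{align*}
\ST_x(p)&:=x\inc p,\\
\ST_x(\Diamond\alpha)&:=
  \exists y.\big(\sing(y)\wedge R(x,y)\wedge\ST_y(\alpha)\big),\\
\ST_x(\mu p.\alpha)&:=\exists q.\forall p.\Big(
  \big[\forall y.\big((\sing(y)\wedge y\inc q\wedge\ST_y(\alpha))
  \to y\inc p\big)\big]\to x\inc p\Big).
\end{align*}
We show by induction that, for all $\bbS$ and $s\in S$, we have
$\bbS[x\mapsto\{s\}]\models\ST_x(\psi)$ iff $s\in\ext{\psi}^{\bbS}$. We can
then take $\psi_{\bullet}:=\exists x.(\here{x}\wedge\ST_x(\psi))$.

Only the case $\psi=\mu p.\alpha$ needs an argument. Put
$F(Y):=\ext{\alpha}^{\bbS[p\mapsto Y]}$ and
$L(X):=\ext{\mu p.(q\wedge\alpha)}^{\bbS[q\mapsto X]}$. The map $L$ is
continuous by Lemma~\ref{l:cont}, so
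\[
\ext{\mu p.\alpha}^{\bbS}=L(S)=\bigcup\{L(X)\mid X\fin S\}.
\]
Now $L(X)$ is the least set $Y$ with $X\cap F(Y)\subseteq Y$. If $X$ is finite,
then so is $L(X)\subseteq X$, and hence $L(X)$ is the intersection of all
\emph{finite} such $Y$. Therefore $s\in\ext{\mu p.\alpha}^{\bbS}$ iff there is
a finite $X$ such that every finite $Y$ with $X\cap F(Y)\subseteq Y$ contains
$s$. By the induction hypothesis, this is what $\ST_x(\mu p.\alpha)$ expresses.
\end{proof}

\section{Modal characterization of WMSO}\label{s:char}

It remains to show that \mucML{} can express whatever \WMSO{} can say about the
$\omega$-unravelling.

\begin{theorem}\label{t:crux}
From each $\phi\in\WMSO$ one can compute a formula $\phi^{\bullet}\in\mucML$
such that, for every LTS $\bbS$,
\[
\bbS\Vdash\phi^{\bullet}\quad\text{iff}\quad\bbS^{\omega}\models\phi .
\]
\end{theorem}

We first derive the main result from it.

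\begin{proof}[Proof of Theorem~\ref{t:main}]
If $\phi$ is bisimulation invariant, then by Fact~\ref{f:bis} and
Theorem~\ref{t:crux} we have $\bbS\models\phi$ iff $\bbS^{\omega}\models\phi$
iff $\bbS\Vdash\phi^{\bullet}$. Conversely, if $\phi\equiv\phi^{\bullet}$, then
$\phi$ is bisimulation invariant because $\phi^{\bullet}$ is. This proves the
first item. The second is Theorem~\ref{t:towmso}.
\end{proof}

\begin{remark}
The same argument applies when invariance and equivalence are taken relative to
a class of LTSs that is closed under $\omega$-unravelling. This covers the
convention of~\cite{CFVZ14} that every state has a successor.
\end{remark}

\subsection{Splitting an $\omega$-unravelling}

\begin{lemma}\label{l:split}
Let $u$ be a successor of the root of $\unr{s}$, with last state $t$. Deleting
the edge into $u$ leaves two trees. The one containing the root is isomorphic
to $\unr{s}$, and the one rooted at $u$ is isomorphic to $\unr{t}$. In
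particular, \eqref{eq:absorb} holds.
\end{lemma}

\begin{proof}
Let $u=s(j,t)$. In the first tree, replace each prefix $s(i,t)$ with $i>j$ by
$s(i-1,t)$. In the second, replace the prefix $s(j,t)$ by $t$.
\end{proof}

\subsection{From types to formulas in \mucML}

We return to the formula $\phi$ and the notation of Section~\ref{s:types}. Call
an LTS \emph{clean} if the quantified letters $p_1,\dots,p_n$ are false at all
its states. The following proposition is the heart of the proof.

\begin{proposition}\label{p:types}
For all $k\leq n$ and $\tau\in\Theta_k$ one can compute a formula
$\chi^k_{\tau}\in\mucML$ such that, for every clean LTS $\bbS$ and every
$s\in S$,
\[
s\in\ext{\chi^k_{\tau}}^{\bbS}\quad\text{iff}\quad\tp_k(\unr{s})=\tau .
\]
\end{proposition}

\begin{proof}
We use induction on $k$, starting with $k=0$. The states with view $(c,d)$ are
defined by
\[
\pi_{(c,d)}:=\bigwedge_{p\in c}p\ \wedge\bigwedge_{p\in\prop\setminus c}\neg p
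\ \wedge\ \bigwedge_{p\in d}\Diamond p\ \wedge
\bigwedge_{p\in\prop\setminus d}\neg\Diamond p .
\]
A node of $\unr{s}$ has the same view as its last state. The last states of the
non-root nodes are the states reachable from $s$ in one or more steps. So, with
$\Diamond^{+}\pi:=\mu z.\Diamond(\pi\vee z)$ for a fresh letter $z$, we can
take
\[
\chi^0_{(c,d,N)}:=\pi_{(c,d)}\wedge\bigwedge_{v\in N}\Diamond^{+}\pi_v\ \wedge
\bigwedge_{v\in(C\times C)\setminus N}\neg\Diamond^{+}\pi_v .
\]

Now let $k<n$, suppose that the formulas $\chi^k_{\theta}$ are given, and write
$p:=p_{k+1}$. With a fresh letter $z_{\theta}$ for each $\theta\in\Theta_k$,
form the continuous system
\begin{equation}\label{eq:system}
z_{\theta}\;=\;\chi^k_{\theta}\ \vee
\bigvee_{\eta^{+p}=\theta}\chi^k_{\eta}\ \vee
\bigvee_{\eta\oplus\zeta=\theta}(z_{\eta}\wedge\Diamond z_{\zeta})
\qquad(\theta\in\Theta_k),
\end{equation}
where $\eta$ and $\zeta$ range over $\Theta_k$.

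\begin{claim}
In a clean LTS $\bbS$, the least closed tuple for \eqref{eq:system} is given by
\[
Z_{\theta}:=\{s\in S\mid\theta\in\tp_{k+1}(\unr{s})\}.
\]
\end{claim}

\begin{proof}[Proof of Claim]
\renewcommand{\qedsymbol}{$\blacktriangleleft$}
By definition, $s\in Z_{\theta}$ iff $\tp_k(\unr{s}[p\mapsto X])=\theta$ for
some finite $X$. Since $\bbS$ is clean, the tree $\unr{s}[p\mapsto X]$ equals
$\unr{s}$ if $X$ is empty, and $(\unr{s})^{+p}$ if $X$ consists of the root.
Let $\beta_{\theta}:=\chi^k_{\theta}\vee\bigvee_{\eta^{+p}=\theta}
\chi^k_{\eta}$ be the part of \eqref{eq:system} without unknowns. The induction
hypothesis and Lemma~\ref{l:comp} give
\begin{equation}\label{eq:root}
s\in\ext{\beta_{\theta}}^{\bbS}\quad\text{iff}\quad
\tp_k(\unr{s}[p\mapsto X])=\theta\text{ for some }X\subseteq\{\text{root}\}.
\end{equation}

\emph{The tuple is closed.} By \eqref{eq:root} we have
$\ext{\beta_{\theta}}^{\bbS}\subseteq Z_{\theta}$. For the remaining disjuncts,
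let $s\in Z_{\eta}$ have a successor $t\in Z_{\zeta}$. By Lemmas~\ref{l:comp}
and~\ref{l:split},
\[
\eta\oplus\zeta\ \in\ \tp_{k+1}(\unr{s})\oplus\tp_{k+1}(\unr{t})
\ =\ \tp_{k+1}(\unr{s}\oplus\unr{t})\ =\ \tp_{k+1}(\unr{s}),
\]
and so $s\in Z_{\eta\oplus\zeta}$.

\emph{The tuple is least.} Let $(W_{\theta})_{\theta\in\Theta_k}$ be closed. We
show, for all $s$, all $\theta$ and all finite sets $X$ of nodes of $\unr{s}$,
that
\[
\tp_k(\unr{s}[p\mapsto X])=\theta\quad\text{implies}\quad s\in W_{\theta}.
\]
The proof is by induction on the sum $\|X\|$ of the depths of the nodes in $X$.
If $\|X\|=0$, then $X$ contains at most the root, and \eqref{eq:root} gives
$s\in\ext{\beta_{\theta}}^{\bbS}\subseteq W_{\theta}$.

Otherwise, choose a successor $u$ of the root whose subtree meets $X$, and let
$t$ be its last state. Delete the edge into $u$, and carry the two parts of $X$
along the isomorphisms of Lemma~\ref{l:split}. This yields finite sets $X'$ and
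$X''\neq\emptyset$ with
\[
\unr{s}[p\mapsto X]\ \cong\ \unr{s}[p\mapsto X']\oplus\unr{t}[p\mapsto X''].
\]
Depths are preserved in the first part and drop by one in the second, so
$\|X'\|+\|X''\|=\|X\|-|X''|<\|X\|$. Let $\eta$ and $\zeta$ be the $k$-types of
the two trees on the right. By the inner induction hypothesis, $s\in W_{\eta}$
and $t\in W_{\zeta}$. By Lemma~\ref{l:comp}, $\eta\oplus\zeta=\theta$. As $t$
is a successor of $s$, the disjunct $z_{\eta}\wedge\Diamond z_{\zeta}$ in the
equation for $z_{\theta}$ gives $s\in W_{\theta}$.
\end{proof}

Let $(\xi_{\theta})_{\theta\in\Theta_k}$ be the \mucML-formulas that
Proposition~\ref{p:bekic} computes from \eqref{eq:system}. By the Claim, in a
clean LTS the formula $\xi_{\theta}$ holds at $s$ iff
$\theta\in\tp_{k+1}(\unr{s})$. For $\tau\in\Theta_{k+1}$ we can therefore take
\[
\chi^{k+1}_{\tau}:=\bigwedge_{\theta\in\tau}\xi_{\theta}\ \wedge
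\bigwedge_{\theta\in\Theta_k\setminus\tau}\neg\xi_{\theta}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:crux}]
With $G_n$ as in Lemma~\ref{l:truth}, put
\[
\chi:=\bigvee_{\tau\in G_n}\chi^n_{\tau}
\qquad\text{and}\qquad
\phi^{\bullet}:=\chi[\bot/p_1,\dots,\bot/p_n].
\]
This is a \mucML-formula, computable from $\phi$. No $p_i$ is free in $\phi$ or
in $\phi^{\bullet}$, so it suffices to consider a clean LTS $\bbS$. Then
Proposition~\ref{p:types} and Lemma~\ref{l:truth} give
\[
\bbS\Vdash\phi^{\bullet}\quad\text{iff}\quad
\bbS\Vdash\chi\quad\text{iff}\quad
\tp_n(\bbS^{\omega})\in G_n\quad\text{iff}\quad
\bbS^{\omega}\models\phi. \qedhere
\]
\end{proof}

\section{Conclusions}

\paragraph{Overview.}
We have obtained the theorem of~\cite{CFVZ14}, with both effective
translations, from a composition lemma for grafting and the
system~\eqref{eq:system}. The shape of this system explains why the continuous
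fragment appears. A finite marking is assembled by finitely many grafts, which
accounts for the least fixpoint. Each graft involves one successor, so the
recursion needs only diamonds. We have not reproved the other results
of~\cite{CFVZ14}, namely the automata characterization of \WMSO{} on arbitrary
trees and the model theory of the one-step logics. Our proof shows that
Theorem~\ref{t:main} does not depend on them.

\paragraph{Future work.}
The induction on $\|X\|$ needs $X$ to be finite, so the argument does not
extend as it stands to the theorem of Janin and Walukiewicz. It would be
interesting to know whether it can be adapted to quantification over restricted
kinds of finite sets. A natural test case is Carreiro's characterization of PDL
by weak chain logic~\cite{Car}.

\end{document}
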